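\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\HS}{\mathcal{L}_2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dom}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\bf\large Well-posedness of Stochastic Evolution Equations with\\
Supercritical Local Monotonicity: the Sharp Growth Exponent}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study stochastic evolution equations in a Gelfand triple
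$V\subseteq H\subseteq V^*$ under a fully local monotonicity condition whose
coefficient grows like $\|u\|_V^\theta+\|v\|_V^\theta$. The known theory requires
$\theta\le q$, where $q$ is the coercivity exponent. Let $\Lambda$ be the ratio of
the growth constant of the drift to the coercivity constant. We prove existence
and uniqueness for initial values in $V$ whenever
$\theta\le q+1/(\Lambda-1)$, the endpoint included. For all $q>1$ and
$\Lambda>1$, we show that uniqueness can fail for every larger $\theta$. Below
the endpoint we also find the sharp regularity of the initial value, which
imposes no restriction when $\theta=q$. The theorem holds on a finite
intersection of Banach spaces and does not need a compact embedding. It is
applied to fractional $p$-Laplace equations with superlinear and transport noise.
\end{abstract}

\section{Introduction}

This paper asks how fast the local monotonicity constant of a stochastic
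evolution equation may grow before well-posedness is lost. A model problem is
the fractional $p$-Laplace equation in a bounded domain $\dom\subseteq\R^n$,
\begin{equation}\label{lap1}
du+(-\Delta)^s_pu\,dt=f(u)\,dt+\sum_{i=1}^\infty\sigma_i(u)\,dW_i+G(u)\,d\widetilde W,
\end{equation}
supplemented with
\begin{equation}\label{lap2}
u(t,\cdot)=0\ \text{ in }\R^n\setminus\dom,\qquad u(0,\cdot)=u_0 .
\end{equation}
Here $0<s<1$, $p\ge2$, the functions $f$ and $\sigma_i$ grow polynomially, and
$G$ may depend on derivatives of $u$.

In the variational approach such a problem is written as
$dX=A(X)dt+B(X)dW$ in a Gelfand triple $V\subseteq H\subseteq V^*$. In their
simplest form, the hypotheses are the coercivity and growth bounds
\begin{equation}\label{i1}
2\la A(v),v\ra+\|B(v)\|_{\HS}^2\le-\gamma\|v\|_V^q+C(1+\|v\|_H^2),\qquad
2\|A(v)\|_{V^*}\le\Lambda\gamma\|v\|_V^{q-1}+C,
\end{equation}
and the fully local monotonicity condition
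\begin{equation}\label{i2}
2\la A(u)-A(v),u-v\ra+\|B(u)-B(v)\|_{\HS}^2
\le C\big(1+\|u\|_V^\theta+\|v\|_V^\theta\big)\|u-v\|_H^2 .
\end{equation}

The case $\theta=0$ is due to Pardoux \cite{par} and Krylov and Rozovskii
\cite{kr}. Liu and R\"ockner \cite{lr1,lr2} reached $\theta=q$ when only one of
the two $V$-norms occurs in \eqref{i2}; see \cite{wct} for intersections of
several spaces. Both norms were allowed by Liu \cite{liu} for additive noise,
and by R\"ockner, Shang and Zhang \cite{rsz} for multiplicative noise when
$V\subseteq H$ is compact. The result closest to ours is Wang's
\cite[Theorem 2.2]{wang}, which treats an intersection of spaces and noise of
critical growth. It requires a compact embedding, an exponent strictly below $q$
on one of the two norms, an extra continuity property of $B$, and a smallness
condition on the noise. The critical variational setting of Agresti and Veraar
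\cite{av} needs no compactness, but concerns quasilinear equations with $V$ a
Hilbert space, and also stops at the critical growth.

The restriction $\theta\le q$ arises because Gronwall's lemma needs
$\|X\|_V^\theta$ to be integrable in time, while the energy estimate controls
only $\|X\|_V^q$. Better integrability is known in special situations. Bechtel
and Veraar \cite{bv} obtained $X\in L^{2+\eps}(0,T;V)$, for some $\eps>0$, for
linear stochastic equations with symmetric drift, and asked what happens for
nonsymmetric or nonlinear operators. Bul\'{\i}\v{c}ek, Kaplick\'y and
Pra\v{z}\'ak \cite{bkp} used Gehring's lemma and differences in time to prove
uniqueness for deterministic power-law fluids in a supercritical range. We know
of no general well-posedness theorem under \eqref{i1}--\eqref{i2} with
$\theta>q$. For hemicontinuous $A$, our results read as follows.

(i). There is a unique solution for every initial value in $V$ if
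\begin{equation}\label{i3}
\theta\le q+\frac1{\Lambda-1}.
\end{equation}
In particular, if $\Lambda$ can be taken arbitrarily close to $1$, then every
$\theta$ is allowed.

(ii). The range \eqref{i3} is exact. For all $q>1$, $\Lambda>1$ and
$\theta>q+1/(\Lambda-1)$, there is an autonomous equation, with compact
embedding and initial value in $V$, that has two different solutions.

(iii). If $\theta\ge q$ and \eqref{i3} is strict, it suffices that the initial
value $x\in H$ satisfy
\[
\inf_{\|v\|_V\le L}\|x-v\|_H^2=o(L^{q-\theta})\quad\text{as }L\to\infty .
\]
For $\theta>q$ the statement becomes false if $o$ is replaced by $O$.

(iv). For $\theta=q$, neither (i) nor (iii) restricts $\Lambda$ or $x\in H$. Our
general theorem therefore contains \cite[Theorem 2.2]{wang}, without the four
extra assumptions listed above.

The main tool is It\^o's formula for the squared $H$-distance from the solution
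to a ball of $V$. As the radius varies, it yields a differential inequality for
the tail of the distribution of $\|X\|_V$, and the exponent \eqref{i3} comes from
solving that inequality. At the endpoint the resulting bound is only of weak
type. We then replace Gronwall's lemma by an argument in the spirit of Yudovich
\cite{yud}, with the logarithmic functional of Crippa and De Lellis \cite{cdl}.
The limit of the Galerkin scheme is identified by Minty's device, as in
\cite{kr}, on the original probability space.

Section 2 contains the abstract theorem (Theorem \ref{main}) and the
counterexamples (Theorem \ref{sharp}). Problem \eqref{lap1}--\eqref{lap2} is
treated in Section 3. The Appendix collects three tools from stochastic analysis.

\section{Well-posedness of an abstract equation}

We first state the results. Then we construct bounded Galerkin approximations,
estimate the tails of their energy, and pass to the limit. The counterexamples
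come last.

\subsection{Assumptions and main results}

Let $H$ be a real separable Hilbert space and $V_1,\dots,V_J$ separable
reflexive Banach spaces, all continuously embedded in one Hausdorff topological
vector space. The space $V=\bigcap_jV_j$, with the sum of the norms, is separable
and reflexive. We assume that it is densely and continuously embedded in $H$, so
that $V\subseteq H\subseteq V^*$. All duality pairings are written
$\la\cdot,\cdot\ra$.

Let $W$ be a cylindrical Wiener process in a separable Hilbert space $U$, on a
filtered probability space satisfying the usual conditions. Write
$\HS=\HS(U,H)$ for the Hilbert--Schmidt operators. Let
$A_j:[0,T]\times V\to V_j^*$ and $B:[0,T]\times V\to\HS$ be Borel measurable, and
put $A=\sum_jA_j$. The equation under study is
\begin{equation}\label{sde}
dX(t)=A(t,X(t))\,dt+B(t,X(t))\,dW(t),\qquad X(0)=x\in H .
\end{equation}

Fix $q_j>1$, $\gamma_j>0$, $\delta\ge0$ and a function $g:[0,T]\to[1,\infty)$ in
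$L^{1+\delta}(0,T)$. Set $\tilde q=\max_jq_j$, $q_j'=q_j/(q_j-1)$,
\[
\Phi(v)=\sum_{j=1}^J\gamma_j\|v\|_{V_j}^{q_j},\qquad
\Psi(v)=\sum_{j=1}^J\frac{\gamma_j}{q_j}\|v\|_{V_j}^{q_j},
\]
with $\Phi=\Psi=\infty$ on $H\setminus V$. Thus $\Psi\le\Phi\le\tilde q\Psi$. We
also write
\[
\M(t,u,v)=2\la A(t,u)-A(t,v),u-v\ra+\|B(t,u)-B(t,v)\|_{\HS}^2 .
\]
The following assumptions are imposed for all $t\in[0,T]$ and $u,v,w\in V$.

\medskip
{\bf (H1)} (Hemicontinuity) The function $\eps\mapsto\la A(t,u+\eps v),w\ra$ is
continuous on $\R$.

\medskip
{\bf (H2)} (Local monotonicity) For every $R>0$ there is $C_R$ such that
\[
\M(t,u,v)\le C_R\big(g(t)+\Phi(u)+\Phi(v)\big)^{1+\delta}\|u-v\|_H^2
\quad\text{if }\|u\|_H,\|v\|_H\le R .
\]

{\bf (H3)} (Coercivity)
\[
2\la A(t,v),v\ra+\|B(t,v)\|_{\HS}^2\le-\Phi(v)+g(t)(1+\|v\|_H^2).
\]

{\bf (H4)} (Growth) For every $R>0$ there are $\Lambda_R\ge1$ and $C_R$ such that
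for all $j$,
\[
2\|A_j(t,v)\|_{V_j^*}\le\Lambda_R\gamma_j\|v\|_{V_j}^{q_j-1}+C_R\,g(t)^{1/q_j'}
\quad\text{if }\|v\|_H\le R .
\]

For $J=1$, the exponent in \eqref{i2} is $\theta=q_1(1+\delta)$. The regularity
of the initial value is measured by
\[
d_\lambda(x)=\inf_{v\in K_\lambda}\|x-v\|_H,\qquad
K_\lambda=\{v\in V:\Psi(v)\le\lambda\},\qquad\lambda>0 .
\]
The set $K_\lambda$ is convex and weakly compact in $V$, hence closed in $H$.
For every $x\in H$, $d_\lambda(x)$ decreases to $0$ as $\lambda\to\infty$. If
$x\in V$, it vanishes for large $\lambda$.

\begin{defn}\label{dsol}
A solution of \eqref{sde} is a continuous adapted $H$-valued process $X$ such
that, almost surely, $\int_0^T\Phi(X(t))dt<\infty$ and
\[
X(t)=x+\int_0^tA(s,X(s))\,ds+\int_0^tB(s,X(s))\,dW(s)\quad\text{in }V^*,\quad t\in[0,T].
\]
Solutions on $[0,\tau]$, for a stopping time $\tau\le T$, are defined in the
same way.
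\end{defn}

The integrals exist by \eqref{growth} below. We can now state the main theorem.

\begin{thm}\label{main}
Assume {\bf (H1)}--{\bf (H4)} and one of the following conditions.
\begin{itemize}
\item[\rm(a)] $\delta\tilde q(\Lambda_R-1)<1$ for all $R$, and
$\lambda^\delta d_\lambda(x)^2\to0$ as $\lambda\to\infty$.
\item[\rm(b)] $\delta>0$, $\delta\tilde q(\Lambda_R-1)\le1$ for all $R$,
$g\in L^r(0,T)$ for some $r>1+\delta$, and
$\int_1^\infty\lambda^{\delta-1}d_\lambda(x)^2d\lambda<\infty$.
\end{itemize}
Then \eqref{sde} has a unique solution $X$. With $M=\exp\int_0^Tg(t)dt$,
\begin{equation}\label{energy}
\E\|X(\tau)\|_H^2+\E\int_0^\tau\Phi(X(t))\,dt\le M(1+\|x\|_H^2)
\end{equation}
for every stopping time $\tau\le T$. Moreover, if $0\le\delta'<\delta$, then
\begin{equation}\label{higher}
\sum_{j=1}^J\int_0^T\|X(t)\|_{V_j}^{q_j(1+\delta')}dt<\infty\quad\text{almost surely.}
\end{equation}
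\end{thm}

The bound on $\delta$ in (b) and the condition on $x$ in (a) are sharp.

\begin{thm}\label{sharp}
Let $q>1$ and $\delta>0$. In each of the two cases below there are a compact
embedding $V\subseteq H$, time-independent coefficients satisfying
{\bf (H1)}--{\bf (H4)} with $J=1$, $q_1=q$, $U=\R$ and $g$ constant, and an
initial value $x$, for which \eqref{sde} has two solutions with different laws.
\begin{itemize}
\item[\rm(i)] $x\in V$ and $\Lambda_R\equiv\Lambda$, where $\Lambda$ is any
prescribed number with $\delta q(\Lambda-1)>1$.
\item[\rm(ii)] $\sup_{\lambda\ge1}\lambda^\delta d_\lambda(x)^2<\infty$,
$\Lambda_R\equiv1$ and $B=0$.
\end{itemize}
\end{thm}

\begin{rem}
(1) In \cite{wang} it is assumed that
\begin{align*}
\la A(t,v),v\ra&\le-\sum_j\gamma_{1,j}\|v\|_{V_j}^{q_j}+g(t)(1+\|v\|_H^2),\\
\|B(t,v)\|_{\HS}^2&\le\sum_j\gamma_{2,j}\|v\|_{V_j}^{q_j}+g(t)(1+\|v\|_H^2),
\end{align*}
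and that $\max_j\kappa_j<2\min_j\gamma_{1,j}/\gamma_{2,j}$ for certain
$\kappa_j\ge1$. So {\bf (H3)} holds with
$\gamma_j=2\gamma_{1,j}-\gamma_{2,j}>0$ and $1+3|g|$ in place of $g$. The other
hypotheses there imply {\bf (H1)}, {\bf (H2)} and {\bf (H4)} with $\delta=0$, and
then (a) holds for all $x\in H$. The higher moment bounds of
\cite[Theorem 2.2]{wang} also carry over, because their proof
\cite[Lemma 2.3]{wang} uses only It\^o's formula and the two inequalities above.

(2) For $J=1$, the condition on $x$ in (b) describes the real interpolation space
$(H,V)_{\eps/(2+\eps),\,2+\eps}$ with $\eps=q_1\delta$; see
\cite[Section 7.1]{bl}. For $q_1=2$ this is the scale of initial values used in
\cite{bv}. We do not need this identification.

(3) We do not know whether the stronger assumptions on $g$ and $x$ in (b) are
necessary at the endpoint. The example in Theorem \ref{sharp}(i) uses the noise,
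and we do not claim that \eqref{i3} is optimal among equations with $B=0$.
\end{rem}

\subsection{Approximate solutions and uniform estimates}

From here to the end of Section 2.4, the assumptions of Theorem \ref{main} are in
force and all stopping times take values in $[0,T]$. Put
\[
m(t,v)=g(t)+\Psi(v).
\]
The first lemma shows that, on balls of $H$, coercivity makes {\bf (H2)}
one-sided.

\begin{lem}\label{one}
For every $R>0$ there is $C$ such that, if $u,v\in V$ and $\|u\|_H,\|v\|_H\le R$,
\begin{gather}
\sum_j\|A_j(t,v)\|_{V_j^*}^{q_j'}+\|B(t,v)\|_{\HS}^2\le Cm(t,v),\label{growth}\\
\M(t,u,v)\le C\min\big\{m(t,v),\ m(t,v)^{1+\delta}\|u-v\|_H^2\big\}.\label{onesided}
\end{gather}
Moreover, $A(t,\cdot):V\to V^*$ is demicontinuous and $B(t,\cdot):V\to\HS$ is
continuous.
\end{lem}

\begin{proof}
We omit $t$. The bound on $A_j$ follows from {\bf (H4)}. By {\bf (H3)},
$\|B(v)\|_{\HS}^2\le(1+R^2)g+2|\la A(v),v\ra|$, and \eqref{growth} follows. Next,
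\begin{align*}
\M(u,v)={}&\big(2\la A(u),u\ra+\|B(u)\|_{\HS}^2\big)+\big(2\la A(v),v\ra+\|B(v)\|_{\HS}^2\big)\\
&-2\la A(u),v\ra-2\la A(v),u\ra-2(B(u),B(v))_{\HS}.
\end{align*}
The first line is at most $-\Psi(u)+Cg$. By \eqref{growth} and Young's
inequality, the second is at most $\frac12m(u)+Cm(v)$. Hence
\[
\M(u,v)\le C_1m(v)-\tfrac12\Psi(u),
\]
which gives the first bound in \eqref{onesided}. If $\Psi(u)\ge2C_1m(v)$, then
$\M(u,v)\le0$. Otherwise $\Phi(u)\le Cm(v)$, and {\bf (H2)} gives the second bound.

Let $u_k\to u$ in $V$. Then $A(u_k)$ is bounded in $V^*$. By {\bf (H2)}, any weak
limit point $a$ satisfies $2\la a-A(v),u-v\ra\le C\|u-v\|_H^2$ for
$\|u-v\|_V\le1$, with $C$ depending on $t$ and $u$. Taking $v=u-\eps w$, dividing
by $\eps$ and letting $\eps\downarrow0$, we get $a=A(u)$ from {\bf (H1)}.
Finally, {\bf (H2)} gives
$\|B(u_k)-B(u)\|_{\HS}^2\le C\|u_k-u\|_H^2+C\|u_k-u\|_V\to0$.
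\end{proof}

We now switch off the noise outside a ball. For an integer $N>\|x\|_H$, let
\[
\zeta(v)=\min\{1,(\|v\|_H-N)_+\},\qquad B^N(t,v)=(1-\zeta(v)^2)B(t,v).
\]
Suppose $\zeta(u)\ge\zeta(v)$. Then
$0\le\zeta(u)^2-\zeta(v)^2\le2\zeta(u)\|u-v\|_H$ and
\[
B^N(t,u)-B^N(t,v)=(1-\zeta(u)^2)\big(B(t,u)-B(t,v)\big)-(\zeta(u)^2-\zeta(v)^2)B(t,v).
\]
Since $(1-\zeta^2)^2+\zeta^2\le1$, the Cauchy--Schwarz inequality gives
\[
\|B^N(t,u)-B^N(t,v)\|_{\HS}^2\le\|B(t,u)-B(t,v)\|_{\HS}^2+4\|B(t,v)\|_{\HS}^2\|u-v\|_H^2 .
\]
In view of \eqref{growth}, the pair $(A,B^N)$ satisfies {\bf (H1)}--{\bf (H4)}
with the same $\delta$, $g$, $\gamma_j$ and $\Lambda_R$. \emph{Until Step (v) of
Section 2.4 we fix $N$ and write $B$ for $B^N$.} We also fix
\[
R=1+\big(M(1+(N+1)^2)\big)^{1/2}.
\]
Constants may depend on $N$, but not on $n$, on the levels $\lambda,\mu$ below,
or on stopping times.

The Galerkin spaces are adapted to $x$. For $k\ge0$, let $x_k$ be the point of
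$K_{2^k}$ nearest to $x$ in $H$. Then $\|x_k\|_H\le\|x\|_H$ and $x_k\to x$ in $H$.
Take a dense sequence $\{v_i\}$ in $V$ and put
\[
H_n=\operatorname{span}\{x_0,\dots,x_n,v_1,\dots,v_n\}.
\]
Define $P_n:V^*\to H_n$ by $(P_na,v)_H=\la a,v\ra$ for $v\in H_n$. Let $Q_n$ be
finite-rank orthogonal projections in $U$ increasing to the identity. By Lemma
\ref{one} and Proposition \ref{krylov}, the equation
\begin{equation}\label{gal}
dZ_n=P_nA(t,Z_n)\,dt+P_nB(t,Z_n)Q_n\,dW,\qquad Z_n(0)=x_n,
\end{equation}
has a unique solution in $H_n$.

\begin{lem}\label{ues}
Almost surely, $\sup_{t\le T}\|Z_n(t)\|_H\le R-1$. Moreover, \eqref{energy} holds
with $Z_n$ in place of $X$.
\end{lem}

\begin{proof}
Let $\mathsf e(t)=\exp(-\int_0^tg)$. By It\^o's formula and {\bf (H3)},
\[
d\big(\mathsf e(1+\|Z_n\|_H^2)\big)+\mathsf e\,\Phi(Z_n)\,dt
\le2\mathsf e\,(Z_n,B(t,Z_n)Q_ndW)_H .
\]
Localization and Fatou's lemma give the second assertion. On an interval where
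$\|Z_n\|_H>N+1$, the martingale on the right has constant quadratic variation, so
it is constant. Hence $\mathsf e(1+\|Z_n\|_H^2)$ does not increase there, and
$1+\|Z_n(t)\|_H^2\le M(1+(N+1)^2)$ for all $t$.
\end{proof}

For $z\in H$ and $\lambda\ge1$, let
\[
F_{n,\lambda}(z)=\inf\{\|z-v\|_H^2:v\in K_\lambda\cap H_n\}.
\]

\begin{lem}\label{dist}
We have $F_{n,\lambda}(x_n)\le4d_{\lambda/2}(x)^2$. If $z_n\to z$ in $H$, then
$F_{n,\lambda}(z_n)\to d_\lambda(z)^2$.
\end{lem}

\begin{proof}
Let $2^k\le\lambda<2^{k+1}$. If $k\ge n$, then $F_{n,\lambda}(x_n)=0$. Otherwise
\[
F_{n,\lambda}(x_n)\le\|x_n-x_k\|_H^2\le4d_{2^k}(x)^2\le4d_{\lambda/2}(x)^2 .
\]
The set $\{\Psi<\lambda\}$ is open in $V$ and dense in $K_\lambda$. Thus
$\bigcup_n(K_\lambda\cap H_n)$ is dense in $K_\lambda$, and
$F_{n,\lambda}(z)\downarrow d_\lambda(z)^2$. It remains to note that
$F_{n,\lambda}^{1/2}$ is $1$-Lipschitz on $H$.
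\end{proof}

\subsection{Tail estimates of approximate solutions}

Let $b=1/\tilde q$ and $a=\min_j1/q_j'$. For stopping times $\sigma\le\tau$ and
$\lambda\ge1$, define
\[
\Gamma_n(\lambda)=\E\int_\sigma^\tau1_{\{\Psi(Z_n)\ge\lambda\}}\,\Phi(Z_n)
\Big(1-\Big(\frac\lambda{\Psi(Z_n)}\Big)^b\Big)dt .
\]
By Lemma \ref{ues}, $\Gamma_n(1)\le C$. Also,
\begin{equation}\label{tailG}
\E\int_\sigma^\tau(\Psi(Z_n)-2\lambda)_+\,dt\le(1-2^{-b})^{-1}\Gamma_n(\lambda).
\end{equation}
The next lemma is the source of the exponent \eqref{i3}.

\begin{lem}\label{level}
There is $c>0$ with the following property. Let $\Lambda\ge\Lambda_R$, let
$\kappa:[1,\infty)\to(0,1]$ be continuous, and put
\[
w(\lambda)=\exp\int_1^\lambda\frac{b}{\Lambda-1+c\kappa(s)^a}\,\frac{ds}s,\qquad
\rho(\lambda)=\frac c{\kappa(\lambda)}\int_0^Tg\,1_{\{g>\lambda\kappa(\lambda)\}}\,dt .
\]
Then for all $n$, all stopping times $\sigma\le\tau$ and all $1\le\mu\le\lambda$,
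\begin{equation}\label{key}
w(\lambda)\Gamma_n(\lambda)+\int_\mu^\lambda\E F_{n,s}(Z_n(\tau))\,dw(s)
\le w(\mu)\Gamma_n(\mu)+\int_\mu^\lambda\big(\E F_{n,s}(Z_n(\sigma))+\rho(s)\big)dw(s).
\end{equation}
\end{lem}

\begin{proof}
Fix $n$ and $\lambda$. Write $Z=Z_n$, $\kappa=\kappa(\lambda)$, and let $F$ be the
restriction of $F_{n,\lambda}$ to $H_n$. Let $\Pi$ be the nearest point map onto
$K_\lambda\cap H_n$. The function $F$ is convex and $C^1$, and its gradient
$\nabla F(z)=2(z-\Pi z)$ is $2$-Lipschitz. Its mollifications $F_\eps$ therefore
converge to $F$ in $C^1_{\rm loc}(H_n)$ and satisfy $0\le D^2F_\eps\le2I$. If
$\Psi(z)<\lambda$, then $F$ vanishes near $z$, so $D^2F_\eps(z)=0$ for small
$\eps$. Apply It\^o's formula to $F_\eps(Z)$ and let $\eps\to0$. By
\eqref{growth} and Lemma \ref{ues} all terms are dominated, and we obtain
\begin{equation}\label{itoF}
\E F(Z(\tau))-\E F(Z(\sigma))\le\E\int_\sigma^\tau1_{\{\Psi(Z)\ge\lambda\}}
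\big(2\la A(t,Z),Z-\Pi Z\ra+\|B(t,Z)\|_{\HS}^2\big)dt .
\end{equation}

Let $z\in H_n$ with $\|z\|_H\le R$ and $\Psi(z)\ge\lambda$. Put $v=\Pi z$ and
$\xi=\lambda/\Psi(z)\in(0,1]$. By Young's inequality,
\[
\|z\|_{V_j}^{q_j-1}\|v\|_{V_j}\le\xi^{1/q_j}
\Big(\frac1{q_j'}\|z\|_{V_j}^{q_j}+\frac1{\xi q_j}\|v\|_{V_j}^{q_j}\Big).
\]
Since $\xi^{1/q_j}\le\xi^b$ and $\Psi(v)\le\xi\Psi(z)$, it follows that
\[
\sum_j\gamma_j\|z\|_{V_j}^{q_j-1}\|v\|_{V_j}
\le\xi^b\big(\Phi(z)-\Psi(z)+\xi^{-1}\Psi(v)\big)\le\xi^b\Phi(z).
\]
Now {\bf (H3)} and {\bf (H4)} give
\[
2\la A(t,z),z-v\ra+\|B(t,z)\|_{\HS}^2
\le-\Phi(z)+\Lambda\xi^b\Phi(z)+C\Big(g+\sum_jg^{1/q_j'}\lambda^{1/q_j}\Big),
\]
where $C$ does not depend on $\Lambda$ or $\kappa$. Let $c=(J+1)C$. The last term
is at most $c\kappa^a\lambda$ if $g\le\kappa\lambda$, and at most $cg/\kappa$
otherwise. Also $\lambda=\xi\Psi(z)\le\xi^b\Phi(z)$. Hence \eqref{itoF} yields
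\begin{equation}\label{pre}
\E F(Z(\tau))+\Gamma_n(\lambda)-(\Lambda-1+c\kappa^a)I(\lambda)\le\E F(Z(\sigma))+\rho(\lambda),
\end{equation}
where
\[
I(\lambda)=\E\int_\sigma^\tau1_{\{\Psi(Z)\ge\lambda\}}\Phi(Z)\Big(\frac\lambda{\Psi(Z)}\Big)^bdt .
\]
By Fubini's theorem, $\Gamma_n(\lambda)=b\int_\lambda^\infty I(s)\,ds/s$. Thus
$\Gamma_n$ is locally absolutely continuous, and
$-(\Lambda-1+c\kappa^a)Iw'=w\Gamma_n'$ almost everywhere. Multiplying \eqref{pre}
by $w'(\lambda)$ and integrating, we get \eqref{key}.
\end{proof}

\begin{lem}\label{tail}
The function
\[
\lambda\mapsto\lambda^\delta\sup_n\E\int_0^T(\Psi(Z_n)-\lambda)_+\,dt
\]
is bounded on $[1,\infty)$, and in case {\rm(a)} it tends to $0$ at infinity. In
particular, $\{\Phi(Z_n)\}$ is uniformly integrable on $[0,T]\times\Omega$. In case
{\rm(b)}, $\Lambda$ and $\kappa$ in Lemma \ref{level} can be chosen so that
\begin{equation}\label{caseb}
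C^{-1}\lambda^\delta\le w(\lambda)\le C\lambda^\delta,\qquad
\int_1^\infty\big(4d_{s/2}(x)^2+\rho(s)\big)dw(s)<\infty .
\end{equation}
\end{lem}

\begin{proof}
Take $\sigma=0$, $\tau=T$ and $\mu=1$ in \eqref{key}. By Lemma \ref{dist},
\begin{equation}\label{key0}
w(\lambda)\Gamma_n(\lambda)\le C+\int_1^\lambda\big(4d_{s/2}(x)^2+\rho(s)\big)dw(s).
\end{equation}

In case (a), let $\Lambda=\Lambda_R$ and take $\kappa$ constant and so small that
$\eps=b/(\Lambda-1+c\kappa^a)>\delta$. Then $w(\lambda)=\lambda^\eps$. Since
$g\in L^{1+\delta}$, we have $\rho(s)=o(s^{-\delta})$. The right side of
\eqref{key0} is therefore $o(\lambda^{\eps-\delta})$, so
$\sup_n\Gamma_n(\lambda)=o(\lambda^{-\delta})$.

In case (b), let $\Lambda=1+b/\delta\ge\Lambda_R$ and $\kappa(s)=s^{-\eta}$, where
$\eta\in(0,1)$ is so small that $(1-\eta)(r-1)-\eta>\delta$. Then
$b/(\Lambda-1+c\kappa(s)^a)=\delta+O(s^{-a\eta})$. Hence $w(s)$ and $sw'(s)$ are
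both comparable to $s^\delta$. Since $\rho(s)\le Cs^{\eta-(1-\eta)(r-1)}$, we
obtain \eqref{caseb}, and \eqref{key0} gives
$\sup_n\Gamma_n(\lambda)\le C\lambda^{-\delta}$.

In both cases the remaining assertions follow from \eqref{tailG}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

{\bf Step (i)}: Weak limits. Define
\begin{gather*}
h_n=2\la A(\cdot,Z_n),Z_n\ra+\|B(\cdot,Z_n)\|_{\HS}^2,\qquad
\beta_n=2Q_nB(\cdot,Z_n)^*Z_n,\\
k_n=\|B(\cdot,Z_n)\|_{\HS}^2-\|P_nB(\cdot,Z_n)Q_n\|_{\HS}^2\ge0 .
\end{gather*}
By It\^o's formula,
\begin{equation}\label{itoZ}
\|Z_n(t)\|_H^2=\|x_n\|_H^2+\int_0^t(h_n-k_n)\,ds+\int_0^t(\beta_n,dW)_U .
\end{equation}
The sequences $h_n$ and $k_n$ are uniformly integrable by \eqref{growth} and Lemma
\ref{tail}. By reflexivity and the Dunford--Pettis theorem, along a subsequence
the following weak limits exist in spaces of progressively measurable processes
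on $[0,T]\times\Omega$:
\begin{gather*}
Z_n\rightharpoonup X\ \text{ in }\textstyle\bigcap_jL^{q_j}(V_j),\qquad
A_j(\cdot,Z_n)\rightharpoonup\bar A_j\ \text{ in }L^{q_j'}(V_j^*),\qquad
B(\cdot,Z_n)\rightharpoonup\bar B\ \text{ in }L^2(\HS),\\
\beta_n\rightharpoonup\bar\beta\ \text{ in }L^2(U),\qquad
h_n\rightharpoonup\bar h\ \text{ and }\ k_n\rightharpoonup\bar k\ge0\ \text{ in }L^1 .
\end{gather*}
Then also $P_nB(\cdot,Z_n)Q_n\rightharpoonup\bar B$. Put $\bar A=\sum_j\bar A_j$.
Time integrals and stochastic integrals are bounded linear maps, so they preserve
weak convergence. Testing \eqref{gal} with elements of $\bigcup_nH_n$, we find
\begin{equation}\label{limeq}
X(t)=x+\int_0^t\bar A\,ds+\int_0^t\bar B\,dW\quad\text{in }V^*
\end{equation}
for almost all $(t,\omega)$. By Proposition \ref{ito}, we may take $X$ continuous
in $H$, with \eqref{limeq} valid for all $t$. The same testing, together with
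Lemma \ref{ues}, shows that $Z_n(\sigma)\rightharpoonup X(\sigma)$ in
$L^2(\Omega;H)$ for every stopping time $\sigma$. Hence
$\sup_t\|X(t)\|_H\le R-1$. By weak lower semicontinuity of continuous convex
functionals, $X$ satisfies \eqref{energy}, and
\begin{equation}\label{lsc}
\E\int_\sigma^\tau(\Psi(X)-\lambda)_+\,dt\le\liminf_{n\to\infty}
\E\int_\sigma^\tau(\Psi(Z_n)-\lambda)_+\,dt
\end{equation}
for all stopping times $\sigma\le\tau$ and all $\lambda>0$.

\medskip
{\bf Step (ii)}: The defect of convergence. Let
\[
D(t)=\|x\|_H^2+\int_0^t(\bar h-\bar k)\,ds+\int_0^t(\bar\beta,dW)_U-\|X(t)\|_H^2 .
\]
By Proposition \ref{ito}, $D$ is the sum of $\int_0^\cdot(\ell-\bar k)\,ds$ and a
continuous local martingale starting from $0$, where
\[
\ell=\bar h-2\la\bar A,X\ra-\|\bar B\|_{\HS}^2 .
\]
By \eqref{itoZ}, $\|Z_n(\sigma)\|_H^2\rightharpoonup D(\sigma)+\|X(\sigma)\|_H^2$ in
$L^1(\Omega)$ for every stopping time $\sigma$. Consequently
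\begin{equation}\label{defect}
\|Z_n(\sigma)-X(\sigma)\|_H^2\rightharpoonup D(\sigma)\quad\text{in }L^1(\Omega),
\end{equation}
and in particular $D\ge0$.

Fix $v\in V$ with $\|v\|_H<R$. The bounded sequence $\|Z_n-v\|_H^2$ converges
weak-$*$ in $L^\infty([0,T]\times\Omega)$ to $D+\|X-v\|_H^2$. Also,
\begin{align*}
\M(t,Z_n,v)={}&h_n-2\la A(t,Z_n),v\ra-2\la A(t,v),Z_n-v\ra\\
&-2(B(t,Z_n),B(t,v))_{\HS}+\|B(t,v)\|_{\HS}^2
\end{align*}
converges weakly in $L^1$. Since $m(\cdot,v)^{1+\delta}\in L^1(0,T)$, we can pass to
the limit in both bounds of \eqref{onesided}. This gives, almost everywhere,
\begin{multline}\label{minty}
\ell+2\la\bar A-A(t,v),X-v\ra+\|\bar B-B(t,v)\|_{\HS}^2\\
\le C\min\big\{m(t,v),\ m(t,v)^{1+\delta}(D+\|X-v\|_H^2)\big\}.
\end{multline}
By separability and the continuity properties in Lemma \ref{one}, the exceptional
set can be chosen independently of $v$. So we may take $v=X(t,\omega)$. Writing
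$m_X(t)=m(t,X(t))$, we get
\begin{equation}\label{drift}
\ell-\bar k\le\ell\le C\min\{m_X,\ m_X^{1+\delta}D\}.
\end{equation}

{\bf Step (iii)}: The defect vanishes. Let $\sigma$ be a stopping time with
$D(\sigma)=0$ almost surely, and put $\sigma_h=(\sigma+h)\wedge T$. We claim that
\begin{equation}\label{small}
\lim_{h\downarrow0}\ \limsup_{\lambda\to\infty}\ \lambda^\delta\,
\E\int_\sigma^{\sigma_h}(m_X-\lambda)_+\,dt=0 .
\end{equation}
We have $(m_X-2\lambda)_+\le(g-\lambda)_++(\Psi(X)-\lambda)_+$ and
$\lambda^\delta\int_0^T(g-\lambda)_+dt\to0$. So it suffices to prove \eqref{small}
with $\Psi(X)$ in place of $m_X$. In case (a) this follows from \eqref{lsc} and
Lemma \ref{tail}.

In case (b), take $w$ and $\rho$ as in \eqref{caseb}. By \eqref{defect},
$Z_n(\sigma)\to X(\sigma)$ strongly in $L^2(\Omega;H)$. Lemma \ref{dist} then shows
that $\E F_{n,s}(Z_n(\sigma))\to\E d_s(X(\sigma))^2$ for each $s$, and these
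quantities are bounded by $R^2$. Apply \eqref{key} on $[0,\sigma]$ with $\mu=1$,
and let first $n$ and then $\lambda$ tend to infinity. By Lemma \ref{dist} and
\eqref{caseb},
\begin{equation}\label{trace}
\int_1^\infty\E d_s(X(\sigma))^2\,dw(s)<\infty .
\end{equation}
Next apply \eqref{key} on $[\sigma,\sigma_h]$ and let $n\to\infty$. By
\eqref{tailG} and \eqref{lsc}, for all $\lambda\ge\mu$,
\[
\lambda^\delta\,\E\int_\sigma^{\sigma_h}(\Psi(X)-2\lambda)_+dt
\le Cw(\mu)\sup_n\E\int_\sigma^{\sigma_h}\Phi(Z_n)\,dt
+C\int_\mu^\infty\big(\E d_s(X(\sigma))^2+\rho(s)\big)dw(s).
\]
For fixed $\mu$, the first term on the right tends to $0$ as $h\downarrow0$, by
uniform integrability. The second tends to $0$ as $\mu\to\infty$, by
\eqref{caseb} and \eqref{trace}. This proves \eqref{small}.

The claim applies to $\sigma=\inf\{t:D(t)>0\}\wedge T$. By \eqref{drift} and
Proposition \ref{yud}, $D\equiv0$. It follows that \eqref{small} holds for
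\emph{every} stopping time $\sigma$.

\medskip
{\bf Step (iv)}: Identification of the limits. Since $D\equiv0$, its finite
variation part vanishes. Thus $\ell=\bar k\ge0$ almost everywhere, and
\eqref{minty} implies
\[
2\la\bar A-A(t,v),X-v\ra+\|\bar B-B(t,v)\|_{\HS}^2\le Cm(t,v)^{1+\delta}\|X-v\|_H^2 .
\]
The choice $v=X$ gives $\bar B=B(\cdot,X)$. For $u\in V$ and small $\eps>0$ we may
also choose $v=X-\eps u$, because $\|X\|_H\le R-1$. Dividing by $\eps$ and using
{\bf (H1)}, we get $\la\bar A-A(\cdot,X),u\ra\le0$ for all $u\in V$. Hence
$\bar A=A(\cdot,X)$.

\medskip
{\bf Step (v)}: Uniqueness and removal of the truncation. From now on $B$ is again
the original coefficient. We write $X^N$ for the process just constructed, which
solves the equation with coefficients $(A,B^N)$.

Let $Y$ be a solution of \eqref{sde} on $[0,\tau]$ with $\|Y\|_H\le N$ there. Then
$Y$ also solves the truncated equation on $[0,\tau]$. By Proposition \ref{ito} and
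\eqref{onesided} for $(A,B^N)$, the process
$\widehat D(t)=\|Y(t\wedge\tau)-X^N(t\wedge\tau)\|_H^2$ has drift at most
$C\min\{m_{X^N},m_{X^N}^{1+\delta}\widehat D\}$. By \eqref{small} and Proposition
\ref{yud},
\begin{equation}\label{locuniq}
Y=X^N\quad\text{on }[0,\tau].
\end{equation}
Stopping an arbitrary solution when its norm first reaches $N$, and letting
$N\to\infty$, we obtain uniqueness.

Let $\tau_N=\inf\{t:\|X^N(t)\|_H\ge N\}\wedge T$. Then $X^N$ solves \eqref{sde} on
$[0,\tau_N]$. By \eqref{locuniq}, $X^{N+1}=X^N$ on $[0,\tau_N]$, so
$\tau_N\le\tau_{N+1}$. Estimate \eqref{energy} for $X^N$ gives
$\p(\tau_N<T)\le M(1+\|x\|_H^2)N^{-2}$. Hence, almost surely, $\tau_N=T$ for large
$N$, and $X=\lim_NX^N$ solves \eqref{sde}. It satisfies \eqref{energy} by Fatou's
lemma. Finally, \eqref{lsc} and Lemma \ref{tail} give
$\E\int_0^T(\Psi(X^N)-\lambda)_+dt\le C\lambda^{-\delta}$ for $\lambda\ge1$.
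Integrating against $\lambda^{\delta'-1}d\lambda$, we find that
$\E\int_0^T\Psi(X^N)^{1+\delta'}dt<\infty$ for $0<\delta'<\delta$. This proves
\eqref{higher}. \qed

\subsection{Proof of Theorem \ref{sharp}}

Put $\theta=q(1+\delta)$. Both examples consist of a process $u$ whose $V$-norm is
singular at some time, and a scalar equation that can branch at that time, as in
Peano's example.

\medskip
{\bf Step (i)}: The common construction. We will choose increasing sequences
$1\le L_k\to\infty$ and $0<\mu_k\le L_k^{1+\theta}$, $k\ge0$, with
$\sum_k\mu_k^{-1}<\infty$. Let $H=\R\times\ell^2$, with elements $z=(y,u)$. Write
$a_k=\mu_ku_k$, and let $V$ be the subspace on which
\[
\|z\|_V^q=|y|^q+\sum_{k\ge0}|a_k|^q
\]
is finite. Then $V$ is isometric to $\ell^q$, and it is densely and compactly
embedded in $H$. The norm of $(y^*,u^*)$ in $V^*$ is the $\ell^{q'}$-norm of
$(y^*,(u_k^*/\mu_k)_k)$.

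Let $\pi(s)=|s|^{q-1}\operatorname{sgn}s$ and $\chi(s)=\min\{1,(4s-1)_+\}$. Thus
$\chi=0$ on $(-\infty,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$. In both
examples the first component solves
\begin{equation}\label{yeq}
y'=f(y,u)-\chi(|y|)\pi(y),\quad y(0)=0,\qquad
f(y,u)=\sup_k\,\chi\Big(\frac{a_k}{L_k}\Big)\min\{L_k^\theta|y|,1\},
\end{equation}
and the equation for $u$ does not involve $y$. The function $\chi(|y|)\pi(y)$ is
nondecreasing, and $y\chi(|y|)\pi(y)\ge|y|^q-1$. On the ball
$\{\|z\|_V\le S\}$, $S\ge1$, only indices with $L_k\le4S$ contribute to $f$. So $f$
is Lipschitz there for the norm of $H$, with constant at most
\begin{equation}\label{lipf}
\max_{L_k\le4S}\big(4\mu_kL_k^{-1}+L_k^\theta\big)\le CS^\theta .
\end{equation}

Let $u$ be continuous and adapted, with $(0,u(t))\in V$ almost everywhere. Clearly
$y\equiv0$ solves \eqref{yeq}. Suppose there are numbers $\ell_k\downarrow0$ with
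$\ell_{k+1}\ge L_k^{-\theta}$ such that, with positive probability,
\begin{equation}\label{branch}
\text{there is }t^*<T\text{ with }a_k\ge L_k/2\text{ on }[t^*,t^*+\ell_k]\text{ for all }k .
\end{equation}
We show that \eqref{yeq} then has a second solution. For $0<\eps<\frac18$, the
function $f$ is $\eps^{-1}$-Lipschitz in $y\in[\eps,\infty)$, and the right side of
\eqref{yeq} is nonnegative for $0\le y\le\frac14$. Hence there is a unique solution
$y^\eps$ with $y^\eps(0)=\eps$. It is adapted, takes values in $[\eps,1+T]$, and is
nondecreasing in $\eps$. By dominated convergence,
$\bar y=\lim_{\eps\downarrow0}y^\eps$ solves \eqref{yeq}.

Assume \eqref{branch}. If $\ell_{k+1}\le t-t^*\le\ell_k$ and $y\ge t-t^*$, then
$f(y,u(t))=1$. Therefore $\eps+t-t^*$ solves the differential equation for
$0\le t-t^*\le\min\{\ell_0,\frac18\}$. By comparison, $\bar y(t)\ge t-t^*$ on this
interval. So $(0,u)$ and $(\bar y,u)$ have different laws.

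\medskip
{\bf Step (ii)}: Proof of assertion (ii). Take $L_k=2^k$,
$\mu_k^2=2^{-\theta-1}L_k^{\theta-q+2}$, and
\[
u_k'=-\mu_k\pi(a_k),\qquad a_k(0)=L_k .
\]
Since $\pi$ is increasing, \eqref{lipf} gives {\bf (H2)}. The other assumptions
hold with $\gamma_1=2$, $g=3$ and $\Lambda_R=1$. We have
$u_k(0)^2=2^{\theta+1}L_k^{-q\delta}$. If the coordinates of $x=(0,u(0))$ with $k>n$
are set to zero, the resulting vector $v$ has $\Psi(v)\le CL_n^q$ and
$\|x-v\|_H^2\le CL_n^{-q\delta}$. Hence $d_\lambda(x)^2\le C\lambda^{-\delta}$.

Each $u_k$ is nonnegative and nonincreasing, and $2\int_0^Ta_k^q\,dt\le u_k(0)^2$.
So $(0,u)$ is a solution in the sense of Definition \ref{dsol}. Finally,
$a_k(t)\ge L_k-\mu_k^2L_k^{q-1}t\ge L_k/2$ for
$t\le\ell_k:=2^\theta L_k^{-\theta}$. Thus \eqref{branch} holds with $t^*=0$.

\medskip
{\bf Step (iii)}: The system for assertion (i). Here each coordinate is a diffusion
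with a heavy tail, and a large value of one coordinate activates the next. The
heavy tail comes from the same mechanism as the loss of moments in \cite{brv}.

Since $q\delta(\Lambda-1)>1$, we can choose $\Lambda_0\in(1,\Lambda)$ and $p$ with
\[
p_0:=2+\frac1{\Lambda_0-1}<p<\theta-q+2 .
\]
For $\alpha>1$ put $\beta=\frac12(\alpha-1)(p-p_0)$ and $\nu=p+q-2+\beta$. Fix
$\alpha$ so close to $1$ that
\begin{equation}\label{alpha}
\alpha\nu\le\theta,\qquad\alpha p+q-2\le\theta .
\end{equation}
Fix $\eta\in(0,1)$ so small that $\eta'=(4\eta)^{q-1}$ satisfies
\begin{equation}\label{eta}
\Lambda_0(1+\eta')\le\Lambda(1-\Lambda_0\eta').
\end{equation}
With $L\ge2$ to be chosen later, let
\[
L_k=L^{\alpha^k},\qquad\mu_k^2=L_k^p,\qquad\ell_k=L_k^{-\nu}.
\]
Then $\ell_{k+1}\ge L_k^{-\theta}$ by \eqref{alpha}. Let $W$ be a real Wiener process
on $[0,\infty)$. Consider $du_0=-\Lambda_0\mu_0\pi(a_0)dt$ with $a_0(0)=L_0$ and, for
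$k\ge1$,
\begin{equation}\label{cascade}
\begin{split}
du_k={}&\Lambda_0\mu_k\Big(-\pi(a_k)+(\eta L_{k-1})^{q-1}\chi\Big(\frac{a_{k-1}}{L_{k-1}}\Big)\Big)dt\\
&+\sqrt{2(\Lambda_0-1)}\,|a_k|^{q/2}\chi\Big(\frac{a_k}{\eta L_{k-1}}\Big)dW,\qquad u_k(0)=0 .
\end{split}
\end{equation}
Together with \eqref{yeq}, this defines $x\in V$ and continuous maps $A:V\to V^*$
and $B:V\to H$.

Since $(\eta L_{k-1})^{q-1}\chi(a_{k-1}/L_{k-1})\le\eta'|a_{k-1}|^{q-1}$, the
H\"older and Minkowski inequalities give
\begin{gather*}
2\la A(z),z\ra+\|B(z)\|_H^2\le-2(1-\Lambda_0\eta')\|z\|_V^q+3(1+\|z\|_H^2),\\
\|A(z)\|_{V^*}\le\Lambda_0(1+\eta')\|z\|_V^{q-1}+1 .
\end{gather*}
By \eqref{eta}, {\bf (H3)} and {\bf (H4)} hold with $\gamma_1=2(1-\Lambda_0\eta')$
and $\Lambda_R=\Lambda$.

We check {\bf (H2)} on the ball $\{\|z\|_V\le S\}$, $S\ge1$. The terms containing
$\pi$ contribute nonpositively. The coupling term in \eqref{cascade} vanishes on
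this ball unless $L_{k-1}\le4S$. In that case its Lipschitz constant in $u_{k-1}$
is at most
\[
C\mu_k\mu_{k-1}L_{k-1}^{q-2}\le CL_{k-1}^{\alpha p+q-2}\le CS^\theta .
\]
The noise coefficient vanishes for $a_k\le\eta L_{k-1}/4$. For larger $a_k$, the
square of its derivative in $u_k$ is at most
$C\mu_k^2a_k^{q-2}\le Ca_k^{\alpha p+q-2}\le CS^\theta$. With \eqref{lipf}, this
proves {\bf (H2)}.

By Proposition \ref{krylov}, the equations for $u_0,u_1,\dots$ can be solved one
after another on $[0,\infty)$. We have $a_k\ge0$, because on $\{a_k<0\}$ the noise
vanishes and the drift is positive. The coercivity computation, applied to the
first $n$ coordinates, bounds $\E\int_0^T\sum_{k\le n}a_k^q\,dt$ uniformly in $n$.
By Proposition \ref{ito}, $(0,u)$ is a solution of \eqref{sde}.

\medskip
{\bf Step (iv)}: Verification of \eqref{branch} for \eqref{cascade}. Constants in
this step do not depend on $k$ or $L$. Let $t_0=0$ and
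\[
s_k=\inf\{t\ge t_k:a_k(t)\le L_k/2\},\qquad
t_{k+1}=\inf\{t\ge t_k:a_{k+1}(t)\ge L_{k+1}\}.
\]
On $\{t_k<\infty\}$ we have $a_k(t_k)\ge L_k$.

First we show that $a_k$ is unlikely to fall quickly. Let $\psi:\R\to[0,1]$ be
smooth, with $\psi=1$ on $(-\infty,\frac12]$ and $\psi=0$ on $[1,\infty)$. By
It\^o's formula, the drift of $\psi(a_k/L_k)$ is bounded by $C\mu_k^2L_k^{q-2}$.
Hence
\begin{equation}\label{stay}
\p(t_k<\infty,\ s_k\le t_k+3\ell_k)\le C\ell_k\mu_k^2L_k^{q-2}=CL_k^{-\beta}.
\end{equation}

Next we show that $a_{k+1}$ is likely to reach its level in the meantime. On
$[t_k,s_k]$ we have $\chi(a_k/L_k)=1$. There $\xi=a_{k+1}/(\eta L_k)\ge0$ is a
diffusion with generator $\mu_{k+1}^2(\eta L_k)^{q-2}\mathcal G$, where
\[
\mathcal G\phi(\xi)=\Lambda_0(1-\xi^{q-1})\phi'(\xi)+(\Lambda_0-1)\xi^q\chi(\xi)^2\phi''(\xi).
\]
Take $\phi(\xi)=|\xi|^{p_0}-(\frac14-\xi)_+^3$, which is $C^2$. Since
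$(\Lambda_0-1)(p_0-1)=\Lambda_0$, for $\xi\ge0$ we have
\begin{align*}
\mathcal G\phi(\xi)&=\Lambda_0p_0\xi^{p_0-1}\big(1-\xi^{q-1}(1-\chi(\xi)^2)\big)
+3\Lambda_0(1-\xi^{q-1})(\tfrac14-\xi)_+^2\\
&\ge(1-2^{1-q})\big(p_0\xi^{p_0-1}+3(\tfrac14-\xi)_+^2\big)\ge c_0>0 .
\end{align*}
On $[t_k,t_{k+1})$ we have $0\le\xi\le L_{k+1}/(\eta L_k)$. So It\^o's formula and
optional stopping give
\begin{equation}\label{hit}
\E\Big(1_{\{t_k<\infty\}}(t_{k+1}\wedge s_k-t_k)\Big)
\le\frac{C(L_{k+1}/L_k)^{p_0}}{\mu_{k+1}^2L_k^{q-2}}=C\ell_kL_k^{-\beta}.
\end{equation}

By \eqref{stay}, \eqref{hit} and Markov's inequality, the event
\[
t_{k+1}\le t_k+\ell_k\quad\text{and}\quad s_k>t_k+3\ell_k\qquad\text{for all }k\ge0
\]
has probability at least $1-C\sum_kL^{-\beta\alpha^k}$. Choose $L$ so large that
this number is positive, $\ell_{k+1}\le\ell_k/2$ for all $k$, and $3\ell_0<T$. On
this event, $t^*=\lim_kt_k$ satisfies $t_k\le t^*\le t_k+2\ell_k$. Hence $t^*<T$ and
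$[t^*,t^*+\ell_k]\subseteq[t_k,s_k]$ for all $k$. This is \eqref{branch}. \qed

\section{Well-posedness of fractional $p$-Laplace equations}

We return to \eqref{lap1}--\eqref{lap2}, in the functional setting of
\cite[Section 3]{wang}. Let $p,q\ge2$. Let $H$, $V_1$ and $V_2$ consist of the
functions vanishing outside $\dom$ in $L^2(\R^n)$, $W^{s,p}(\R^n)$ and $L^q(\R^n)$,
respectively. The space $V_1$ is normed by the Gagliardo seminorm. The operator
$A_1=-(-\Delta)_p^s$ is given by
\[
\la A_1u,v\ra=-\frac{C_0}2\int_{\R^n}\int_{\R^n}
\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+ps}}\,dx\,dy,
\]
where $C_0=C_0(n,p,s)>0$. It is hemicontinuous, and
\begin{equation}\label{A1}
2\la A_1v,v\ra=-C_0\|v\|_{V_1}^p,\qquad2\|A_1v\|_{V_1^*}\le C_0\|v\|_{V_1}^{p-1}.
\end{equation}

Let $0<c_1\le c_2$, $0\le\beta<1$ and $\theta\ge0$. We assume that $f:\R\to\R$ and
$\sigma=(\sigma_i):\R\to\ell^2$ are continuous and that, for all $a,b\in\R$,
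\begin{gather}
f(a)a\le-c_1|a|^q+C,\qquad|f(a)|\le c_2|a|^{q-1}+C,\qquad
\|\sigma(a)\|_{\ell^2}^2\le2\beta c_1|a|^q+C,\label{f1}\\
2(f(a)-f(b))(a-b)+\|\sigma(a)-\sigma(b)\|_{\ell^2}^2\le C(1+|a|+|b|)^\theta|a-b|^2 .\label{f2}
\end{gather}
The transport term is a Borel map $G:V_1\to\HS(\ell^2,H)$ such that
\begin{gather}
\|G(v)\|_{\HS}^2\le\beta C_0\|v\|_{V_1}^p+C(1+\|v\|_H^2),\label{G1}\\
2\la A_1u-A_1v,u-v\ra+\|G(u)-G(v)\|_{\HS}^2
\le C(1+\|u\|_{V_1}+\|v\|_{V_1})^\theta\|u-v\|_H^2 .\label{G2}
\end{gather}
These conditions hold for $G=0$. For $p=2$ they hold for the noise with components
$g_i(-\Delta)^{s/2}u$ of \cite[Example 3.3]{wang}, provided
$\sum_i\|g_i\|_{L^\infty}^2\le2\beta$. The cylindrical Wiener processes $(W_i)$ and
$\widetilde W$ in $\ell^2$ are independent.

\begin{thm}\label{plap}
Assume $sp>n$ and \eqref{f1}--\eqref{G2}, and put $\Lambda=c_2/(c_1(1-\beta))$. If
\begin{equation}\label{range}
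\max\{p,q\}\,(\theta-p)(\Lambda-1)\le p,
\end{equation}
then \eqref{lap1}--\eqref{lap2} has a unique solution for every
$u_0\in V_1\cap V_2$. If $\theta\le p$, the same is true for every $u_0\in H$.
\end{thm}

\begin{proof}
Take $J=2$, $q_1=p$, $q_2=q$, $A_2(v)=1_\dom f(v)$, $U=\ell^2\times\ell^2$ and
$B(v)(e,\tilde e)=1_\dom\sum_ie_i\sigma_i(v)+G(v)\tilde e$. Condition {\bf (H1)}
follows from dominated convergence. By \eqref{A1}, \eqref{f1} and \eqref{G1},
{\bf (H3)} holds with $g$ constant and
\[
\gamma_1=(1-\beta)C_0,\qquad\gamma_2=2(1-\beta)c_1 .
\]
Since $C_0\le\Lambda\gamma_1$ and $2c_2=\Lambda\gamma_2$, {\bf (H4)} holds with
$\Lambda_R=\Lambda$. As $sp>n$, the space $V_1$ is continuously embedded in
$L^\infty(\R^n)$. So \eqref{f2} and \eqref{G2} give {\bf (H2)} with
$\delta=(\theta/p-1)_+$. We now apply Theorem \ref{main}(a) if $\theta\le p$, and
Theorem \ref{main}(b) otherwise.
\end{proof}

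\begin{rem}
In \cite[Theorem 3.1]{wang}, which also assumes $sp>n$, the reaction term is
monotone up to a Lipschitz perturbation, and \eqref{f2} is required with
$\theta\le p-2$. Suppose instead that $G=0$ and, as $|a|\to\infty$,
\[
f(a)=-|a|^{q-2}a+o(|a|^{q-1}),\qquad\|\sigma(a)\|_{\ell^2}^2=o(|a|^q).
\]
Then $\Lambda$ can be taken arbitrarily close to $1$, so \eqref{range} allows every
$\theta$. For example, if $q>2$, one may take $f(a)=-|a|^{q-2}a+a\sin(a^k)$ and a
single noise coefficient $\sigma_1(a)=a\cos(a^k)$, for any integer $k\ge1$.
\end{rem}

\section{Appendix}

The first result is Krylov's theorem on finite-dimensional equations; see
\cite[Theorem 3.1.1]{lr2}.

\begin{prop}\label{krylov}
Let $b(t,\omega,z)\in\R^d$ and $\sigma(t,\omega,z)\in\R^{d\times d_1}$ be
progressively measurable and continuous in $z\in\R^d$. Suppose that for each
$S\ge1$ there is $k_S\in L^1(0,T)$ such that, for $|z|,|z'|\le S$,
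\begin{gather*}
|b(t,z)|+|\sigma(t,z)|^2\le k_S(t),\\
2(b(t,z)-b(t,z'))\cdot(z-z')+|\sigma(t,z)-\sigma(t,z')|^2\le k_S(t)|z-z'|^2,
\end{gather*}
and that $2b(t,z)\cdot z+|\sigma(t,z)|^2\le k_1(t)(1+|z|^2)$ for all $z$. Then
$dZ=b(t,Z)dt+\sigma(t,Z)dW$ has a unique continuous adapted solution on $[0,T]$ for
every initial value.
\end{prop}

The second is a special case of the main theorem of Gy\"ongy and \v{S}i\v{s}ka
\cite{gs}. The spaces are those of Section 2.1.

\begin{prop}\label{ito}
Let $\tau\le T$ be a stopping time and $x\in H$. Let $Y$, $\bar A_j$ and $\bar B$ be
progressively measurable with values in $V$, $V_j^*$ and $\HS$, and suppose that
$\|Y\|_{V_j}^{q_j}$, $\|\bar A_j\|_{V_j^*}^{q_j'}$ and $\|\bar B\|_{\HS}^2$ are almost
surely integrable on $[0,\tau]$. Put $\bar A=\sum_j\bar A_j$ and
\[
X(t)=x+\int_0^t\bar A\,ds+\int_0^t\bar B\,dW .
\]
If $X=Y$ for almost all $(t,\omega)$ with $t<\tau$, then almost surely $X$ is
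continuous in $H$ on $[0,\tau]$, and for $t\le\tau$,
\[
\|X(t)\|_H^2=\|x\|_H^2+\int_0^t\big(2\la\bar A,Y\ra+\|\bar B\|_{\HS}^2\big)ds
+2\int_0^t(X,\bar B\,dW)_H .
\]
\end{prop}

The third replaces Gronwall's lemma. Its proof adapts ideas from \cite{yud,cdl}.

\begin{prop}\label{yud}
Let $\delta\ge0$, and let $m\ge1$ be progressively measurable with
$\E\int_0^Tm\,dt<\infty$. Let $D\ge0$ be the sum of $\int_0^\cdot\ell\,ds$ and a
continuous local martingale starting from $0$, where
$\ell\le C\min\{m,m^{1+\delta}D\}$. Put $\sigma=\inf\{t:D(t)>0\}\wedge T$,
$\sigma_h=(\sigma+h)\wedge T$ and
\[
c(h)=\limsup_{\lambda\to\infty}\lambda^\delta\,\E\int_\sigma^{\sigma_h}(m-\lambda)_+\,dt .
\]
If $c(h)\to0$ as $h\downarrow0$, then $D\equiv0$ almost surely.
\end{prop}

\begin{proof}
Let $\lambda>1$ and $\eps>0$. By It\^o's formula and concavity, the drift of
$\log(1+\lambda D)$ is at most
$\lambda\ell/(1+\lambda D)\le Cm\min\{m^\delta,\lambda\}$. We have $D(\sigma)=0$.
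Stop at $\sigma_h$ or when $D$ first reaches $\eps$, whichever comes first.
Localization and Fatou's lemma give
\begin{equation}\label{log}
\log(1+\lambda\eps)\ \p\Big(\sup_{[\sigma,\sigma_h]}D\ge\eps\Big)
\le C\,\E\int_\sigma^{\sigma_h}m\min\{m^\delta,\lambda\}\,dt .
\end{equation}
If $\delta=0$, the right side is bounded in $\lambda$. If $\delta>0$, then
\[
m\min\{m^\delta,\lambda\}=\int_0^\lambda m1_{\{m^\delta>s\}}\,ds
\le m+2\int_1^\lambda\big(m-\tfrac12s^{1/\delta}\big)_+ds,
\]
so the right side of \eqref{log} is at most
$C(2^{1+\delta}c(h)+o(1))\log\lambda$. Divide by $\log\lambda$, let
$\lambda\to\infty$, and then let $\eps\downarrow0$. On $\{\sigma<T\}$ we have
$\sup_{[\sigma,\sigma_h]}D>0$. Hence in both cases
$\p(\sigma<T)\le2^{1+\delta}Cc(h)$. Letting $h\downarrow0$ gives $\sigma=T$ almost
surely.
\end{proof}

\end{document}
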